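# Asymptotically Minimax Regret with Adaptively Chosen Contexts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to $o(1)$, the minimax regret of sequential prediction under logarithmic loss when an adversary chooses both the contexts and the outcomes. For a smooth $d$-parameter family, the value is $(d/2)\log(n/2\pi)$ plus the logarithm of a Jeffreys-type integral, in which the Fisher determinant is maximized over designs separately at each parameter. The contexts may be constrained by an observed finite state, so Markov decision processes are included. The value is attained by Bayes mixtures over an exponentially tilted enlargement of the family. For online logistic regression with features in the unit ball and weights of norm at most $B\ge1$, the formula holds whenever $d\ge 2$ and $d^2(d+\log B)=o(n)$. We evaluate it explicitly and find that, in fixed dimension, the dependence on large $B$ is $(d-1)\log B$.

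**Index Terms:** universal prediction, minimax regret, side information, Bayes mixture, Jeffreys prior, D-optimal design, logistic regression.

## I. Introduction

This paper concerns the coding and prediction of a string $y^n=y_1\dots y_n$ when each outcome $y_t$ is preceded by a context $x_t$, such as a feature vector, a channel input or a control action. Having seen $x^t$ and $y^{t-1}$, the predictor announces a density for $y_t$. Let $q(y^n\|x^n)$ be the product of these densities, and let $p(y^n|x^n,\theta)=\prod_t p(y_t|x_t,\theta)$ be a family indexed by $\theta\in K\subset\mathbb R^d$. The minimax regret is
$$
R_n(K)=\inf_q\ \sup_{x^n,y^n}\ \sup_{\theta\in K}\ \log\frac{p(y^n|x^n,\theta)}{q(y^n\|x^n)} .
$$
The contexts may therefore depend on the earlier outcomes in any way.

Without contexts, $R_n(K)$ is the logarithm of Shtarkov's sum [1]. For smooth families with Fisher information $J(\theta)$, it equals
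$$
\frac d2\log\frac n{2\pi}+\log\int_K\sqrt{\det J(\theta)}\,d\theta+o(1), \tag{1}
$$
as shown in [2], [3]. Takeuchi and Barron [4] showed that Bayes mixtures attain the value (1) even for non-exponential families, once the family is enlarged by exponential tilting in the direction of the empirical Fisher information.

The counterpart of (1) for adaptively chosen contexts has remained open. Liu, Attias and Roy [5] express $R_n$ exactly as a maximum of Shtarkov sums over context trees, but do not evaluate that maximum for smooth families. The parametric bounds of Wu, Heidari, Grama and Szpankowski [6] leave gaps of order at least $d$. Precise expansions are available when the contexts are known in advance [7], [8], but that problem can have a strictly smaller value [9].

In this paper we show that
$$
R_n(K)=\frac d2\log\frac n{2\pi}+\log\int_K\ \sup_\mu\sqrt{\det J_\mu(\theta)}\;d\theta+o(1), \tag{2}
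$$
where $J_\mu$ is the Fisher information averaged over a distribution $\mu$ of contexts. The supremum is inside the integral because the adversary can first locate the parameter and then use the design that is best there. If the contexts are constrained by a finite state, $\mu$ ranges over the designs that are stationary under $\theta$. We require no exponential family structure and no regularity of the boundary of $K$. The Fisher information may be singular, and probabilities may vanish on a null set of parameters.

The most studied instance is online logistic regression with $|x_t|\le1$ and $|\theta|\le B$. Tuning the bound of Kakade and Ng [10] gives $R_n\le\frac d2\log(1+B^2n/4d^2)+\frac d2$. Lower bounds appear in [11], [12], [6]; they match to within $O(d)$ for $B=1$, but do not determine the coefficient of $\log B$. For $d\ge2$, $B\ge1$ and $d^2(d+\log B)=o(n)$, we prove (2) and deduce
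$$
R_n=\frac d2\log\frac{eB^2n}{4d^2}-\frac12\log\Bigl(\pi d\Bigl(1+\frac{B^2}4\Bigr)\Bigr)+O(1/d)+o(1). \tag{3}
$$
The term $O(1/d)$ comes only from simplifying an explicit one-dimensional integral. In fixed dimension, the coefficient of $\log B$ is thus $d-1$. By comparison, Drmota, Jacquet and Szpankowski [8] recently found the coefficient $(d-2)/2$ for uniformly distributed features known in advance, with $B=O(n/\log^{4.5}n)$.

The upper bound rests on the tilting idea of [4]. We combine it with the equivalence theorem of Kiefer and Wolfowitz [13] and with the usual duality for average-reward decision processes [14]. Perturbations of order $1/n$, like our tilt, also occur in the flattened plug-in codes of [15]. The lower bound follows Chernoff's principle of estimating first and designing afterwards [16]. Paninski [17] and Kujala [18] showed that locally optimal Fisher determinants govern the posterior entropy in Bayesian adaptive experiments. Their results concern data drawn from the model, whereas (2) concerns all individual strings.

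Section II gives the definitions and assumptions, and Section III explains the main device. Sections IV and V prove the lower and upper halves of (2) (Theorems 1 and 2). Section VI treats regression models, Markov decision processes, and logistic regression with growing $d$ and $B$ (Theorem 3).

## II. Preliminaries

Let $\mathcal S$ be a finite set of states, $\mathcal X$ a set of contexts, and $(\mathcal Y,\nu)$ a $\sigma$-finite measure space of outcomes. Each context $x$ is available in one state $s(x)$, and each state has at least one context. The state following $(x,y)$ is $s^+(x,y)$.

A string is *admissible* if $s(x_1)$ is a given initial state and $s(x_{t+1})=s^+(x_t,y_t)$ for $t<n$. The supremum defining $R_n$ is over admissible strings. With a single state every string is admissible, and we have ordinary prediction with side information. All functions of outcomes are assumed measurable for each fixed choice of contexts.

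A *strategy* is a collection of nonnegative functions $q(\cdot|x^t,y^{t-1})$, each of integral at most one. Allowing deficient mass does not change $R_n$. Put $S_n(A)=e^{R_n(A)}$. This is the infimum of the numbers $S$ for which some strategy satisfies
$$
p(y^n|x^n,\theta)\le S\,q(y^n\|x^n)\quad\text{for all }\theta\in A\text{ and all admissible strings.} \tag{4}
$$
A mixture of strategies is again a strategy, whose conditionals are the ratios of successive mixtures. Consequently
$$
S_n(A\cup A')\le S_n(A)+S_n(A'). \tag{5}
$$

Let $p(y|x,\theta)$ be a probability density for each $\theta$ in an open set $\Theta\subset\mathbb R^d$, and let $K\subset\Theta$ be compact. Derivatives are taken in $\theta$, and we often write $p(\theta)$ for $p(y|x,\theta)$. Define
$$
J_x(\theta)=\int_{p>0}\frac{\nabla p\,\nabla p^\top}{p}\,d\nu,\qquad
P_\theta(s'|x)=\int 1\{s^+(x,y)=s'\}\,p\,d\nu .
$$

**Definition 1.** A *design* is a finitely supported probability distribution $\mu$ on $\mathcal X$. It is *balanced* at $\theta$ if $\sum_x\mu(x)P_\theta(s'|x)=\mu\{x:s(x)=s'\}$ for every state $s'$. Put $J_\mu=\sum_x\mu(x)J_x$ and
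$$
D(\theta)=\sup_{\mu\text{ balanced at }\theta}\sqrt{\det J_\mu(\theta)},\qquad C^*(K)=\int_K D(\theta)\,d\theta .
$$

Draw an edge $s\to s'$ when $P_\theta(s'|x)>0$ for some $x$ available in $s$. We call $\theta$ *communicating* if this graph is strongly connected. With a single state, all designs are balanced and all parameters are communicating.

**Assumption 1.** For every $(x,y)$, the function $p(y|x,\cdot)$ is twice continuously differentiable on $\Theta$. Both $|\nabla p|$ and the spectral norm $\|\nabla^2p\|$ are bounded on $\Theta$ by a finite function $G(x,y)$, and $\bar G=\sup_x\int G\,d\nu<\infty$.

**Assumption 2.** Almost every $\theta\in K$ is *regular*. This means that $\theta$ is communicating and
$$
\lim_{L\to\infty}\sup_x\int_{G>Lp(\theta)}G\,d\nu=0,\qquad \lim_{r\to0}\sup_x\int\omega_r\,d\nu=0, \tag{6}
$$
where $\omega_r(x,y)=\sup_{|\theta'-\theta|\le r}\|\nabla^2p(\theta')-\nabla^2p(\theta)\|$.

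**Assumption 3.** There is a null set $\mathcal N$ such that any two distinct points of $K\setminus\mathcal N$ give different outcome distributions for some context.

*Remark:* We may shrink $\Theta$ to any open neighborhood of $K$. For finite $\mathcal X$, condition (6) holds by dominated convergence at every $\theta$ whose densities are positive.

Fix $\rho\in(0,1]$ such that the closed $2\rho$-neighborhood of $K$ lies in $\Theta$. Let $K^+$ be the closed $\rho$-neighborhood of $K$, and put $\kappa=1/\rho+1/2$. We write $V_d$ for the volume of the unit ball. Assumption 1 is in force through Section V.

**Lemma 1.** *For $\theta\in K^+$ and $|u|\le\rho$,*
$$
|\nabla p(\theta)|^2\le 2Gp(\theta)/\rho, \tag{7}
$$
$$
p(\theta)^2\le\bigl(p(\theta+u)+\kappa G|u|^2\bigr)\bigl(p(\theta-u)+\kappa G|u|^2\bigr). \tag{8}
$$
*In particular, $\operatorname{tr}J_x(\theta)\le2\bar G/\rho$ for all $x$.*

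*Proof:* We may assume $G>0$. Inequality (7) is a form of Glaeser's inequality [19]. It follows from Taylor's theorem:
$$
0\le p\bigl(\theta-\rho\nabla p(\theta)/G\bigr)\le p(\theta)-\rho|\nabla p(\theta)|^2/(2G).
$$
Put $a=p(\theta)$, $g=\nabla p(\theta)\cdot u$ and $c=G|u|^2/\rho$. The two factors in (8) are at least $a+c+g$ and $a+c-g$. By (7), $g^2\le2ac$. Hence these two numbers are nonnegative, and their product is at least $a^2$. ∎

A *policy* is a possibly randomized rule that chooses each context from the past, using finitely many contexts in all. We write $E_\theta$ for expectation when the contexts follow the policy and the outcomes follow $p(\cdot|x,\theta)$.

A policy $\pi$ is *stationary* if it draws the context from a distribution depending only on the current state. It is *irreducible* at $\theta$ if the resulting chain of states is irreducible. In that case it is also irreducible near $\theta$, and its invariant distribution of contexts $\mu_{\pi,\theta}$ is balanced and continuously differentiable in $\theta$.

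**Lemma 2.** *At a communicating $\theta\in K$, the supremum defining $D(\theta)$ may be restricted to the designs $\mu_{\pi,\theta}$ of irreducible stationary policies. Under Assumption 2, $D$ is bounded and measurable on $K$.*

*Proof:* There is an irreducible stationary policy $\pi_0$. If $\mu$ is balanced, so is $(1-\epsilon)\mu+\epsilon\mu_{\pi_0,\theta}$. Conditioning this design on the state gives an irreducible policy whose invariant distribution is that design. Letting $\epsilon\to0$ proves the first claim.

Boundedness follows from Lemma 1. By Fatou's lemma, any limit point of $J_x(\theta')$ as $\theta'\to\theta$ dominates $J_x(\theta)$ in the positive semidefinite order. Thus $D$ is lower semicontinuous on the communicating points of $K$, which form a relatively open set of full measure. ∎

**Lemma 3.** *Suppose Assumption 2 holds and a radius $r(\theta)>0$ is assigned to almost every $\theta\in K$. For each $\epsilon>0$, there are finitely many disjoint closed balls $A_j\subset K^+$, with centers $\theta_j\in K$ and radii at most $r(\theta_j)$, such that*
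$$
\operatorname{vol}\Bigl(K\setminus\bigcup_jA_j\Bigr)\le\epsilon,\qquad
\sum_j\int_{A_j}\bigl|D\,1_K-D(\theta_j)\bigr|\,d\theta\le\epsilon .
$$

*Proof:* At a Lebesgue point $\theta_0\in K$ of $D1_K$, the average of $|D1_K-D(\theta_0)|$ over every sufficiently small centered ball is at most $\epsilon/\operatorname{vol}(K^+)$. Apply the Vitali covering theorem to these balls. ∎

## III. The Key to Handling Adaptive Contexts

We first describe the idea informally. By Laplace approximation, a mixture with prior $w$ has regret close to
$$
\frac d2\log\frac n{2\pi}+\log\frac{\sqrt{\det\hat J_n}}{w(\hat\theta)},
$$
where $\hat\theta$ is the maximum likelihood estimate and $\hat J_n$ is the empirical Fisher information. A prior proportional to $D$ would give (2) if $\det\hat J_n\le D(\hat\theta)^2$ always held. This can fail for two reasons. As in [4], the empirical information can differ from its expectation. In addition, the adversary can produce state frequencies that are not balanced at $\hat\theta$.

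One tilt corrects both discrepancies. For any positive definite $M$, concavity gives
$$
\log\det\hat J_n\le\log\det M+\operatorname{tr}(M^{-1}\hat J_n)-d,
$$
so only the scalar $\operatorname{tr}(M^{-1}\hat J_n)$ needs control. Let $\hat J=-\nabla^2\log p$ denote the empirical information of one outcome. The next lemma supplies $M$ and a function $h$ on the states such that
$$
W=\operatorname{tr}(M^{-1}\hat J)+h(s^+)-h(s)
$$
has mean at most $d$ under *every* context. Multiplying the density by $e^{(W-d)/2n}$ therefore adds no mass to first order, whatever context is chosen. Along a string the $h$ terms telescope, and the gain in likelihood cancels the excess in Laplace's formula.

**Lemma 4.** *Let $\theta_0\in K$ be communicating and let $\epsilon>0$. There are a positive definite matrix $M$ and a function $h:\mathcal S\to\mathbb R$ such that $\sqrt{\det M}\le D(\theta_0)+\epsilon$ and, for all $x$,*
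$$
\operatorname{tr}\bigl(M^{-1}J_x(\theta_0)\bigr)+\sum_{s'}P_{\theta_0}(s'|x)h(s')-h(s(x))\le d. \tag{9}
$$

*Proof:* The closure $\mathcal J$ of $\{J_\mu(\theta_0):\mu\text{ balanced}\}$ is compact and convex. Let $J^*$ maximize $\det(J+\gamma I)$ over $\mathcal J$, and put $M=J^*+\gamma I$. For small $\gamma>0$, the determinant bound holds. First-order optimality gives
$$
\operatorname{tr}(M^{-1}J)\le\operatorname{tr}(M^{-1}J^*)\le d\qquad(J\in\mathcal J).
$$
With one state we take $h=0$.

Otherwise, associate with each design its imbalance
$$
u(\mu)=\sum_x\mu(x)\bigl(P_{\theta_0}(\cdot|x)-1_{s(x)}\bigr).
$$
These vectors form a convex subset $\mathcal U$ of the space $\mathcal H$ of functions on $\mathcal S$ with sum zero. We claim that the origin is interior to $\mathcal U$ in $\mathcal H$. If not, some nonzero $g\in\mathcal H$ satisfies $\sum_{s'}P_{\theta_0}(s'|x)g(s')\le g(s(x))$ for all $x$. No edge then leaves the set of minimizers of $g$. By strong connectivity $g$ is constant, hence zero, which is a contradiction.

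The function $f(u)=\sup\{\operatorname{tr}(M^{-1}J_\mu(\theta_0)):u(\mu)=u\}$ is bounded and concave on $\mathcal U$, and $f(0)\le d$. It has a supergradient $-h$ at the origin, so $f(u)+h\cdot u\le d$ on $\mathcal U$. Taking $\mu$ to be a point mass gives (9). ∎

## IV. Lower Bounds

We begin with a continuous form of Shtarkov's argument.

**Lemma 5.** *Fix a policy, and let $\phi(\theta|x^n,y^n)$ be a probability density in $\theta\in\mathbb R^d$, jointly measurable in $\theta$ and the outcomes. Then*
$$
S_n(K)\ge\int_KE_\theta\,\phi(\theta|X^n,Y^n)\,d\theta .
$$

*Proof:* Suppose (4) holds on $K$. The policy and the strategy $q$ together generate a measure $Q$ on strings, of mass at most one. For $\theta\in K$, we have $E_\theta\phi(\theta|\cdot)\le S\int\phi(\theta|\cdot)\,dQ$. Integrate over $\theta$ and exchange the integrals. ∎

We shall take $\phi$ concentrated near an estimator. The next two lemmas construct the estimator locally and show how to choose the right locality.

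**Lemma 6.** *Let $\theta_0\in K$ be communicating, with $D(\theta_0)>\epsilon>0$. There are a stationary policy, a neighborhood $U$ of $\theta_0$, and estimators $\tilde\theta_N$ based on $N$ rounds with the following property. For every $\theta\in U$ and every initial state, $\sqrt N(\tilde\theta_N-\theta)$ converges in law to a centered normal vector with nonsingular covariance $\Sigma_\theta$, where*
$$
(\det\Sigma_\theta)^{-1/2}\ge D(\theta_0)-\epsilon .
$$

*Proof:* By Lemma 2, choose an irreducible policy $\pi$ such that $J=J_{\mu_{\pi,\theta_0}}(\theta_0)$ satisfies $\sqrt{\det J}>D(\theta_0)-\epsilon$. Let $v=\nabla p(\theta_0)/p(\theta_0)$, with $v=0$ where $p(\theta_0)=0$. By (7), $\nabla p(\theta_0)=v\,p(\theta_0)$ everywhere.

Let $E_0$ denote the stationary expectation at $\theta_0$. By truncating and recentering $v$, choose a bounded vector function $g(x,y)$ that is arbitrarily close to $v$ in $E_0$-mean square and satisfies $\int g\,p(\theta_0)\,d\nu=0$ for each context used by $\pi$. The map
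$$
F(\theta)=\sum_x\mu_{\pi,\theta}(x)\int g\,p(\theta)\,d\nu
$$
is continuously differentiable near $\theta_0$, with $F(\theta_0)=0$ and $F'(\theta_0)=E_0[gv^\top]$. The last matrix is close to $J$, so $F$ has a local inverse. Put $\tilde\theta_N=F^{-1}(N^{-1}\sum_tg(x_t,y_t))$ when this is defined, and $\tilde\theta_N=\theta_0$ otherwise.

By irreducibility, the Poisson equation
$$
k_\theta(s)=E_\theta\bigl[g-F(\theta)+k_\theta(s^+)\mid s\bigr]
$$
has a unique solution vanishing at a chosen state. This solution is continuous in $\theta$, and $k_{\theta_0}=0$. The variables $g-F(\theta)+k_\theta(s^+)-k_\theta(s)$ are bounded martingale differences. By the ergodic theorem for finite chains, their averaged conditional covariances converge to the stationary covariance $\Gamma_\theta$. This matrix is continuous in $\theta$, and $\Gamma_{\theta_0}=E_0[gg^\top]$.

The martingale central limit theorem and the delta method now give asymptotic normality, with
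$$
\Sigma_\theta=F'(\theta)^{-1}\Gamma_\theta F'(\theta)^{-\top}.
$$
Taking $g$ close to $v$, and then $U$ small, makes $\Sigma_\theta$ as close to $J^{-1}$ as required. ∎

**Lemma 7.** *Suppose Assumption 3 holds. Let $K_1,\dots,K_k$ be disjoint compact sets of communicating points in $K\setminus\mathcal N$. There are a stationary policy and decision rules, based on $m$ rounds, that select the index $j$ with probability tending to one as $m\to\infty$ whenever $\theta\in K_j$.*

*Proof:* Two parameters from different sets give different probabilities to some event $E\subset\mathcal Y$ under some context. The same holds for nearby pairs of parameters. By compactness, there are finitely many pairs $(x_l,E_l)$ such that the continuous map
$$
\tau(\theta)=\Bigl(\int_{E_l}p(y|x_l,\theta)\,d\nu\Bigr)_l
$$
has disjoint compact images $\tau(K_j)$.

Again by compactness, we can add finitely many contexts so that choosing uniformly among the available ones is irreducible at every point of $\bigcup_jK_j$. Each $x_l$ is then used infinitely often, and the empirical frequencies converge almost surely to $\tau(\theta)$. Select the nearest $\tau(K_j)$. ∎

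**Theorem 1.** *Under Assumptions 1–3,*
$$
\liminf_{n\to\infty}\Bigl(R_n(K)-\frac d2\log\frac n{2\pi}\Bigr)\ge\log C^*(K).
$$

*Proof:* Fix $\epsilon>0$. Apply Lemma 3 at regular points, with radii small enough that each ball with $D(\theta_j)>\epsilon$ lies in the neighborhood given by Lemma 6. Choose compact sets $K_j\subset A_j\cap(K\setminus\mathcal N)$ of regular points, with $\operatorname{vol}(K\setminus\bigcup_jK_j)\le2\epsilon$. Since $D$ is bounded,
$$
\sum_j(D(\theta_j)-\epsilon)\operatorname{vol}(K_j)\ge C^*(K)-O(\epsilon). \tag{10}
$$
Discard the indices with $D(\theta_j)\le\epsilon$, which preserves (10).

Use the policy of Lemma 7 for $m=\lfloor\sqrt n\rfloor$ rounds. For the remaining $N=n-m$ rounds, use the policy and estimator of Lemma 6 for the selected index. Let $\phi$ be uniform on the ball of radius $a/\sqrt N$ about the estimate.

For $\theta\in K_j$, let $Z_\theta$ be the limiting normal vector of Lemma 6. As there are finitely many states, convergence is uniform over the state in which the second phase starts. Lemma 5 and Fatou's lemma give
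$$
\liminf_n n^{-d/2}S_n(K)\ge\sum_j\int_{K_j}\frac{\Pr\{|Z_\theta|\le a\}}{V_da^d}\,d\theta .
$$
As $a\to0$, the integrand tends to $(2\pi)^{-d/2}(\det\Sigma_\theta)^{-1/2}$. Apply Fatou's lemma again, use (10), and let $\epsilon\to0$. ∎

## V. Upper Bounds

In place of a Laplace expansion at $\hat\theta$, we use a variational bound, as in [10]. Let $m$ be the mixture, with prior density $w$, of a family $\bar p(y|x,\theta)$ of densities of mass at most one. For any $\theta$ and any random vector $Z$ with finite differential entropy $H(Z)$, Jensen's inequality gives
$$
\log m(y^n\|x^n)\ge\sum_{t=1}^nE\log\bar p(y_t|x_t,\theta+Z)+E\log w(\theta+Z)+H(Z). \tag{11}
$$
We need only consider strings with $p(y^n|x^n,\theta)>0$.

The first lemma shows that sets of small volume are negligible. Its additive smoothing is related to the smooth truncation in [6].

**Lemma 8.** *There is a constant $C_0$ such that, for every compact $F\subset K$,*
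$$
\limsup_n\,(2\pi/n)^{d/2}S_n(F)\le C_0\operatorname{vol}(F).
$$

*Proof:* Put $\bar p=(p+\kappa G/n)e^{-\kappa\bar G/n}$, which has mass at most one. Let $w$ be uniform on the $n^{-1/2}$-neighborhood $F_n$ of $F$, and let $Z$ be uniform on the centered ball of radius $n^{-1/2}$. For $\theta\in F$ and large $n$, symmetry and (8) give
$$
E\log\bar p(\theta+Z)\ge\log p(\theta)-\kappa\bar G/n.
$$
By (11), $S_n(F)\le e^{\kappa\bar G}n^{d/2}\operatorname{vol}(F_n)/V_d$. Finally, $\operatorname{vol}(F_n)\to\operatorname{vol}(F)$ because $F$ is compact. ∎

The next lemma carries out the tilting.

**Lemma 9.** *Let $\theta_0\in K$ be regular and let $\epsilon>0$. Every sufficiently small closed ball $A$ centered at $\theta_0$ satisfies*
$$
\limsup_n\,(2\pi/n)^{d/2}S_n(A)\le e^{2\epsilon}\bigl(D(\theta_0)+\epsilon\bigr)\operatorname{vol}(A).
$$

*Proof:* Take $M$ and $h$ from Lemma 4. Let $\xi$ be a standard normal vector conditioned on a centered ball, so large that $H(\xi)\ge\frac d2\log(2\pi e)-\epsilon$. The vector $Z=M^{-1/2}\xi$ is symmetric, satisfies $|Z|\le b$ for a constant $b$, and has covariance $\Sigma\preceq M^{-1}$.

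Write $p_0=p(y|x,\theta_0)$. Given $L\ge1$, call $(x,y)$ *good* if $p_0>0$ and $G\le Lp_0$, and *bad* otherwise. By (6),
$$
\delta_L=\sup_x\int_{\rm bad}G\,d\nu\longrightarrow0\qquad(L\to\infty).
$$
Let $r\le\min\{\rho/2,1/(4L)\}$, and let $U$ be the closed ball of radius $2r$ about $\theta_0$. For a good pair and $\theta\in U$,
$$
|p(\theta)/p_0-1|\le2Lr\le\tfrac12,\qquad|\nabla p(\theta)-\nabla p(\theta_0)|\le2Lr\,p_0,
$$
and both $|\nabla p(\theta)|$ and $\|\nabla^2p(\theta)\|$ are at most $Lp_0$. Since $\hat J=\nabla p\nabla p^\top/p^2-\nabla^2p/p$, there is a constant $C_L$, independent of $r$, such that on good pairs
$$
\sup_{\theta\in U}\|\hat J(\theta)\|\le C_L,\qquad
\Delta:=\sup_{\theta\in U}\|\hat J(\theta)-\hat J(\theta_0)\|\le C_L\Bigl(r+\frac{\omega_{2r}}{p_0}\Bigr). \tag{12}
$$
Define $T=\operatorname{tr}(\Sigma\hat J(\theta_0))+\Delta\operatorname{tr}\Sigma$ on good pairs and $T=0$ on bad pairs. Put
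$$
W=T+h(s^+(x,y))-h(s(x)).
$$
Then $|W|$ is bounded by a constant independent of $r$. For $\theta\in U$, the tilted family is
$$
\bar p(y|x,\theta)=\Bigl(p(y|x,\theta)+\frac{\kappa b^2G}{n}1_{\rm bad}\Bigr)\exp\Bigl(\frac{W-d-\epsilon}{2n}\Bigr). \tag{13}
$$

We first check its mass. Assumption 1 gives $\int\nabla^2p(\theta_0)\,d\nu=0$, and hence
$$
\int_{\rm good}\hat J(\theta_0)\,p_0\,d\nu
=\int_{\rm good}\frac{\nabla p\nabla p^\top}{p_0}\,d\nu+\int_{\rm bad}\nabla^2p\,d\nu
\preceq J_x(\theta_0)+\delta_LI .
$$
Also $\int|p(\theta)-p_0|\,d\nu\le2r\bar G$ for $\theta\in U$. Together with (9), (12) and (6), these bounds show that
$$
\sup_x\sup_{\theta\in U}\int W\,p(\theta)\,d\nu\le d+\delta_L\operatorname{tr}\Sigma+o(1)\qquad(r\to0,\ L\text{ fixed}).
$$
Choose $L$, and then $r$, so that the left side plus $2\kappa b^2\delta_L$ is at most $d+\epsilon/2$. Expanding the exponential in (13) gives, uniformly in $x$ and $\theta\in U$,
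$$
\int\bar p\,d\nu\le1-\frac{\epsilon}{4n}+O(n^{-2}).
$$
This is at most one for large $n$.

Now let $A$ have radius at most $r$, let $\theta\in A$, and take $n$ so large that $b/\sqrt n\le r$. On a good pair, Taylor's theorem and $EZ=0$ give
$$
E\log p(\theta+Z/\sqrt n)\ge\log p(\theta)-T/(2n).
$$
On a bad pair, symmetry and (8) give
$$
E\log\bigl(p(\theta+Z/\sqrt n)+\kappa b^2G/n\bigr)\ge\log p(\theta).
$$
In both cases,
$$
E\log\bar p(\theta+Z/\sqrt n)\ge\log p(\theta)+\frac{h(s^+)-h(s)}{2n}-\frac{d+\epsilon}{2n}.
$$
When we sum along an admissible string, the $h$ terms contribute $O(1/n)$.

Apply (11) to $Z/\sqrt n$, with $w$ uniform on the $b/\sqrt n$-neighborhood of $A$. Since
$$
H(Z/\sqrt n)\ge\frac d2\log\frac{2\pi e}n-\frac12\log\det M-\epsilon,
$$
we obtain
$$
R_n(A)\le\frac d2\log\frac n{2\pi}+\log\bigl(\sqrt{\det M}\operatorname{vol}(A)\bigr)+\frac{3\epsilon}2+o(1).
$$
The claim follows from $\sqrt{\det M}\le D(\theta_0)+\epsilon$. ∎

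**Theorem 2.** *Under Assumptions 1 and 2,*
$$
\limsup_{n\to\infty}\Bigl(R_n(K)-\frac d2\log\frac n{2\pi}\Bigr)\le\log C^*(K).
$$
*Consequently, (2) holds under Assumptions 1–3 whenever $C^*(K)>0$.*

*Proof:* Apply Lemma 3 with the radii from Lemma 9. Removing the interiors of the balls $A_j$ from $K$ leaves a compact set of volume at most $\epsilon$. By (5) and Lemmas 8 and 9,
$$
\limsup_n\,(2\pi/n)^{d/2}S_n(K)\le e^{2\epsilon}\bigl(C^*(K)+\epsilon+\epsilon\operatorname{vol}(K^+)\bigr)+C_0\epsilon .
$$
Let $\epsilon\to0$. ∎

*Remark:* The strategy constructed here is a Bayes mixture over the tilted families (13), together with a small component from Lemma 8. Its prior on $\theta$ approximates $D/C^*(K)$. Like the mixtures in [4], it uses knowledge of $n$.

## VI. Regret Bounds for Special Cases

### A. Regression Models

Suppose there is one state and $\mathcal X$ is a compact metric space. Suppose that $p>0$, that $p$ and $\nabla^2p$ are jointly continuous in $(x,\theta)$, and that Assumption 1 holds with $G$ independent of $x$. Then every parameter is regular. Indeed, $\inf_xp(y|x,\theta)>0$ and $\sup_x\omega_r(x,y)\to0$ for each $y$, so dominated convergence gives (6).

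An example is $y=f(x,\theta)+\text{standard normal noise}$, where $f$ and its first two $\theta$-derivatives are jointly continuous. Here $J_x=\nabla f\,\nabla f^\top$. The same reasoning covers probit and multiclass logistic outputs applied to such functions $f$, including smooth neural networks. In each case, (2) holds as soon as $C^*(K)>0$ and Assumption 3 is satisfied. For a model with symmetries, $K$ should therefore be chosen within a fundamental domain.

### B. Markov Decision Processes

Let there be $k\ge2$ states and $a$ actions. A context is a state–action pair, and the outcome is the next state. We compete with all transition kernels $P$, so $d=ka(k-1)$.

**Corollary 1.** *The minimax regret is*
$$
\frac d2\log\frac n{2\pi}+\log\int\ \max_{\mu}\prod_x\mu(x)^{(k-1)/2}\prod_{x,y}P(y|x)^{-1/2}\,dP+o(1).
$$
*Here $\mu$ ranges over the stationary state–action distributions of $P$, and $dP$ is Lebesgue measure on $k-1$ free entries of each row.*

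*Proof:* Write $P(y|x)=\theta_{xy}^2/\sum_{y'}\theta_{xy'}^2$, where $\sum_y\theta_{xy}=1$, and let $K$ be the product of the simplices $\{\theta_{xy}\ge0\}$. This parametrization is smooth on a neighborhood of $K$ and maps $K$ bijectively onto all kernels. Every interior point is regular, so Theorems 1 and 2 apply.

The measure $D(\theta)\,d\theta$ is invariant under smooth reparametrization. In the coordinates $P$, the matrix $J_\mu$ is block diagonal, and the block for $x$ has determinant $\mu(x)^{k-1}/\prod_yP(y|x)$. ∎

For $a=1$, this is the known formula for Markov sources [20], [21].

### C. Logistic Regression with Growing Dimension and Radius

Let there be one state, let $\mathcal X$ be the unit ball of $\mathbb R^d$ with $d\ge2$, and let $K$ be the centered ball of radius $B\ge1$. For $y=\pm1$, put
$$
p(y|x,\theta)=\sigma(y\,\theta\cdot x),\qquad\sigma(u)=\frac1{1+e^{-u}},\qquad\lambda(u)=\sigma'(u)=\frac1{4\cosh^2(u/2)} .
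$$
Then $J_x(\theta)=\lambda(\theta\cdot x)xx^\top$. This also equals the empirical information, so no tilting is needed. The difficulty now is uniformity in $d$ and $B$. In this subsection and the appendices, implied constants are absolute unless a subscript says otherwise.

For $r\ge0$, let $t_r$ maximize the strictly log-concave function
$$
f_r(t)=\lambda(rt)^{d/2}\,t\,\Bigl(\frac{1-t^2}{d-1}\Bigr)^{(d-1)/2},\qquad0<t<1,
$$
and define
$$
D_d(r)=f_r(t_r),\qquad C_d(B)=dV_d\int_0^Br^{d-1}D_d(r)\,dr .
$$
For a unit vector $\omega$, let $v_1,\dots,v_d$ be the unit vertices of a centered regular simplex in $\omega^\perp$. They satisfy $\sum_iv_i=0$ and $\sum_iv_iv_i^\top=\frac d{d-1}(I-\omega\omega^\top)$. Put
$$
x_i(r,\omega)=t_r\,\omega+\sqrt{1-t_r^2}\;v_i,\qquad i=1,\dots,d. \tag{14}
$$
Related simplex designs, for models with an intercept, appear in [22].

**Lemma 10.** *Let $\theta=r\omega$, and let $M_\theta$ be the Fisher information at $\theta$ of the uniform design on (14).*

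1. *We have $\sqrt{\det M_\theta}=D_d(r)=D(\theta)$, and $\lambda(\theta\cdot x)\,x^\top M_\theta^{-1}x\le d$ whenever $|x|\le1$.*
2. *We have $t_r^2\le1/d$, $(rt_r)^2\le6/d$, and $M_\theta^{-1}\preceq20d\,(I+\theta\theta^\top)$.*
3. *The function $D_d(r)$ is nonincreasing, while $rD_d(r)$ and $(1+r^2)D_d(r)$ are nondecreasing.*

The proof is in Appendix A. In particular, $C^*(K)=C_d(B)$. The next lemma replaces Lemma 7 and is proved in Appendix B. For $0<\eta<1/4$, put
$$
K_\eta=\{\theta:\ \eta B\le|\theta|\le B,\ \ \|\theta\|_1\ge\eta\sqrt d\,|\theta|\}.
$$

**Lemma 11.** *There is a policy of fixed length $m=O_\eta(d(d+\log B))$ that returns a unit vector $\omega$ and a number $\hat r\ge0$ with the following property. For every $\theta\in K_\eta$, with probability at least $1-3\eta$,*
$$
|\theta-(\theta\cdot\omega)\omega|\le\eta^2,\qquad|\theta|\le\hat r\le(1+3\eta)|\theta|. \tag{15}
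$$

**Theorem 3.** *Let $d\ge2$ and $B\ge1$ depend on $n$, and suppose $\delta=d^2(d+\log B)/n\to0$. Then*
$$
R_n(K)=\frac d2\log\frac n{2\pi}+\log C_d(B)+o(1).
$$

*Proof of the lower bound:* Fix $\eta$. We first show that
$$
\int_{K_\eta}D\,d\theta\ge(1-\eta-3\eta^2)\,C_d(B). \tag{16}
$$
Since $rD_d(r)$ is nondecreasing, the ball of radius $\eta B$ carries at most a fraction $\eta^{d-1}\le\eta$ of $C_d(B)$. For a uniformly distributed unit vector $z$, Hölder's inequality gives $\|z\|_1^{-2}\le\sum_iz_i^4$, and the right side has mean $3/(d+2)$. Hence $\Pr\{\|z\|_1<\eta\sqrt d\}\le3\eta^2$, which proves (16).

Run the policy of Lemma 11. Then use each context $x_i=x_i(\hat r,\omega)$ exactly $N=\lfloor(n-m)/d\rfloor$ times, and fill any remaining rounds arbitrarily. Let $k_i$ count the positive outcomes in the $N$ uses of $x_i$, and let $X$ be the matrix with rows $x_i$. With $u_i=\theta\cdot x_i$, define
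$$
\phi(\theta)=|\det X|\prod_{i=1}^d(N+1)\,\lambda(u_i)\,1\bigl\{\lfloor(N+1)\sigma(u_i)\rfloor=k_i\bigr\}.
$$
The substitution $\theta\mapsto(\sigma(u_i))_i$ shows that $\phi$ integrates to one.

Let $\theta\in K_\eta$, and condition on a first phase for which (15) holds. Write $t=t_{\hat r}$. Then $u_i=t\,\theta\cdot\omega+e_i$, where $\sum_ie_i=0$ and $\sum_ie_i^2\le2\eta^4$. By Lemma 10, $|u_i|\le3$. Stirling's formula therefore gives
$$
\Pr\bigl\{k_i=\lfloor(N+1)\sigma(u_i)\rfloor\bigr\}=\frac{1+O(1/N)}{\sqrt{2\pi N\lambda(u_i)}} .
$$
The $k_i$ are conditionally independent, so the conditional mean of $\phi(\theta)$ is
$$
(1+O(1/N))^d\Bigl(\frac N{2\pi}\Bigr)^{d/2}|\det X|\prod_i\lambda(u_i)^{1/2}.
$$
Since $(\log\lambda)''\ge-1/2$ and $|\theta\cdot\omega|\le\hat r$,
$$
\sum_i\log\lambda(u_i)\ge d\log\lambda(t\hat r)-\eta^4/2.
$$
Moreover,
$$
|\det X|\,\lambda(t\hat r)^{d/2}=d^{d/2}D_d(\hat r)\ge d^{d/2}D_d(|\theta|)/(1+3\eta).
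$$
As $\delta\to0$, both $d/N$ and $d(m+d)/n$ tend to zero. In particular, $(dN)^{d/2}=(1-o(1))n^{d/2}$. Thus, uniformly on $K_\eta$,
$$
E_\theta\phi(\theta)\ge(1-O(\eta)-o(1))\,(n/2\pi)^{d/2}D(\theta).
$$
Apply Lemma 5 and (16), and then let $\eta\to0$.

*Proof of the upper bound:* Put $k=d(1+\delta^{-1/4})$, and use the mixture of the original family with prior
$$
w(\theta)=D_d(|\theta|)\min\{1,(B/|\theta|)^k\}/C',\qquad\theta\in\mathbb R^d.
$$
Since $D_d$ is nonincreasing, the normalizer satisfies
$$
C'\le C_d(B)\Bigl(1+\frac d{k-d}\Bigr)=C_d(B)(1+\delta^{1/4}).
$$
Fix $\theta$ with $r=|\theta|\le B$. In (11), take $Z$ centered normal with covariance $M_\theta^{-1}/n$. This covariance is at most $\varepsilon(I+\theta\theta^\top)$, where $\varepsilon=20d/n$, and
$$
H(Z)=\frac d2\log\frac{2\pi e}n-\log D_d(r). \tag{17}
$$

Consider first the prior term. Lemma 10(3) and $2B^2\ge1+r^2$ give, for every $\theta'$,
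$$
\log\frac{w(\theta)}{w(\theta')}\le(k+1)\frac{(|\theta'|^2-r^2)_+}{1+r^2}.
$$
For $\theta'=\theta+Z$, the numerator has mean at most
$$
2E|\theta\cdot Z|+E|Z|^2\le(1+r^2)(2\sqrt\varepsilon+\varepsilon d)=(1+r^2)\,O(\sqrt\delta/d).
$$
Consequently,
$$
E\log w(\theta+Z)\ge\log D_d(r)-\log C_d(B)-O(\delta^{1/4}). \tag{18}
$$

Next consider one round. Put $u=\theta\cdot x$, and let $v$ be the variance of $Z\cdot x$. Lemma 10 gives $v\lambda(u)\le d/n$ and $v\le\varepsilon(1+u^2)$. By the heat equation, with $\xi$ standard normal,
$$
\Lambda:=\log p(\theta)-E\log p(\theta+Z)=\frac12\int_0^vE\lambda(u+\sqrt s\,\xi)\,ds .
$$
Since $\lambda''\le\lambda$, the integrand is at most $\lambda(u)e^{s/2}$. For $|u|\le20$, it follows that
$$
\Lambda\le\frac d{2n}\bigl(1+O(d/n)\bigr).
$$
For $20<|u|\le B$, we have $v\le2\varepsilon u^2$. Split the expectation according to whether $|\sqrt s\,\xi|\le|u|/2$, and use $\lambda(z)\le\min\{e^{-|z|},1/4\}$. The integrand is then at most $e^{-|u|/2}+e^{-1/(16\varepsilon)}$, so
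$$
\Lambda\le\frac{20d}n\Bigl(400e^{-10}+B^2e^{-n/(320d)}\Bigr)\le\frac d{2n}
$$
for large $n$. The last step uses $\delta\to0$.

The sum of $\Lambda$ over the $n$ rounds is therefore at most $d/2+O(d^2/n)$. Substituting this bound, (17) and (18) into (11) gives the result. ∎

**Corollary 2.** *Under the conditions of Theorem 3, formula (3) holds. If $d\ge2$ is fixed, $B\to\infty$ and $\log B=o(n)$, then*
$$
R_n(K)=\frac d2\log\frac n{2\pi}+(d-1)\log B+\log\frac{dV_d\,\gamma_d}{(d-1)^{(d+1)/2}}+o(1),
$$
*where $\gamma_d=\max_{u>0}u\,(2\cosh(u/2))^{-d}$.*

The calculation is in Appendix C.

*Remark:* For fixed $d$, the condition $\log B=o(n)$ cannot be weakened to $\log B=O(n)$. Predicting $1/2$ in every round shows that $R_n\le n\log2$, so the formula fails at $B=e^n$. We make no claim when $d$ is of order $n^{1/3}$ or larger.

## Appendix A. The Optimal Logistic Design

*Proof of Lemma 10:* Write $t=t_r$ and $u=rt$. Since $(\log\lambda)'(u)=-\tanh(u/2)$, the first-order condition for $t$ is
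$$
\frac d2\,u\tanh\frac u2+\frac{(d-1)t^2}{1-t^2}=1. \tag{19}
$$
The matrix $M_\theta$ has eigenvalue $a=\lambda(u)t^2$ along $\omega$, and eigenvalue $b=\lambda(u)(1-t^2)/(d-1)$ on $\omega^\perp$. Thus $\sqrt{\det M_\theta}=D_d(r)$.

For $|x|\le1$ and $s=(x\cdot\omega)^2$,
$$
x^\top M_\theta^{-1}x\le l(s):=\frac sa+\frac{1-s}b,\qquad
\frac d{\lambda(\theta\cdot x)}=c(s):=2d\bigl(1+\cosh(r\sqrt s)\bigr).
$$
The function $c$ is convex, because its power series has nonnegative coefficients. The affine function $l$ equals $c$ at $s=t^2$, and (19) says that their derivatives agree there. Hence $l\le c$, which is the inequality in part 1. For any design $\mu$, it follows that $\operatorname{tr}(M_\theta^{-1}J_\mu)\le d$. The arithmetic–geometric mean inequality then gives $\det J_\mu\le\det M_\theta$, completing part 1.

Equation (19) gives $t^2\le1/d$ and $u\tanh(u/2)\le2/d\le1$. Therefore $u\le2$, so $\lambda(u)\ge1/10$ and $\tanh(u/2)\ge u/3$. The latter inequality gives $u^2\le6/d$. Using $\tanh(u/2)\le u/2$ in (19), we also get $1\le dt^2(r^2/4+2)$. Hence $1/a\le20d(1+r^2)$ and $1/b\le20d$, which proves part 2.

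Finally, $t_r$ is differentiable by the implicit function theorem. Differentiating $\log f_r(t_r)$ gives
$$
0\le-(\log D_d)'(r)=\frac d2\,t\tanh\frac u2\le\min\Bigl\{\frac1r,\frac r4\Bigr\}\le\frac{2r}{1+r^2}.
$$
This proves part 3. ∎

## Appendix B. Locating the Parameter

*Proof of Lemma 11:* The procedure uses noisy bisection, in the spirit of [23]. By Chernoff's bound, the majority of $l$ outcomes with logit $u\ne0$ has the wrong sign with probability at most $\cosh(u/2)^{-l}$, however ties are broken. Let $\mathbf e_1,\dots,\mathbf e_d$ be the coordinate vectors, and put $c=\eta^2/2$.

First we find a reference direction. Use each $\mathbf e_i$ exactly $l=\lceil32d/\eta^6\rceil$ times, and let $b_i$ be the majority sign. Then
$$
E\bigl(|\theta_i|-b_i\theta_i\bigr)\le\frac{2|\theta_i|}{1+l\theta_i^2/8}\le\sqrt{8/l}.
$$
On $K_\eta$ we have $\|\theta\|_1\ge2cB\sqrt d$. By Markov's inequality, the unit vector $v=(b_1,\dots,b_d)/\sqrt d$ satisfies $\theta\cdot v\ge cB$ with probability at least $1-\eta$. Condition on this event.

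Next we estimate each ratio $\alpha_i=c\,\theta_i/(\theta\cdot v)$, which lies in $[-1,1]$. For $a\in[-1,1]$, the context $(c\,\mathbf e_i-av)/2$ belongs to the unit ball and has logit $(\theta\cdot v)(\alpha_i-a)/2$. Put
$$
w_j=(3/4)^j,\qquad z_j=cBw_j/8,\qquad\tau=\frac{c^2\eta^{5/2}}{46\sqrt d},
$$
and let $k$ be the first index with $z_k\le\tau$.

Start from $I_0=[-1,1]$. At step $j<k$, the interval $I_j$ has half-width $w_j$. Use its midpoint as $a$ for
$$
l_j=\Bigl\lceil\frac{(k-j)\log2}{\log\cosh z_j}\Bigr\rceil
$$
rounds. Keep the right three quarters of $I_j$ if the majority is positive, and the left three quarters otherwise. Let $\hat\alpha_i$ be the midpoint of $I_k$.

If $\alpha_i\in I_j$, it can be lost at step $j$ only when it is more than $w_j/2$ from the midpoint and the majority is wrong. This has probability at most $\cosh(z_j)^{-l_j}\le2^{-(k-j)}$. The final error is then at most $2w_j$, because the intervals are nested. Hence
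$$
E(\hat\alpha_i-\alpha_i)^2\le w_k^2+4w_k^2\sum_{q\ge1}(8/9)^q=33w_k^2\le\frac{2112\,\tau^2}{(cB)^2}.
$$
It follows that
$$
E\bigl|(\theta\cdot v)\hat\alpha/c-\theta\bigr|^2\le2112\,d\tau^2/c^4\le\eta^5.
$$
Choose a unit vector $\omega$ whose span contains $\hat\alpha$. By Markov's inequality, the first condition in (15) fails with conditional probability at most $\eta$.

To count the rounds, note that $z_{k-q}>\tau(4/3)^{q-1}$ for $1\le q\le k$. By convexity of $\log\cosh$,
$$
\log\cosh z_{k-q}\ge(4/3)^{q-1}\log\cosh\tau\ge(4/3)^{q-1}\tau^2/4.
$$
Thus $\sum_jl_j\le k+O(\tau^{-2})=O_\eta(d+\log B)$ for each coordinate.

Finally, use the context $\omega/B$, whose logit $\theta\cdot\omega/B$ lies in $[-1,1]$. Clip the empirical frequency to $[\sigma(-1),\sigma(1)]$ and apply $\sigma^{-1}$. By Chebyshev's inequality, $O(\eta^{-5})$ rounds give an estimate $\beta$ within $\eta^2$ of the logit, with probability at least $1-\eta$. Put $\hat r=B|\beta|+2\eta^2B$. When all three stages succeed,
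$$
|\theta|\le\hat r\le|\theta|+3\eta^2B\le(1+3\eta)|\theta|.
$$
The total number of rounds is $O_\eta(d(d+\log B))$. ∎

## Appendix C. Evaluation of the Logistic Constant

*Proof of Corollary 2:* On the range $t^2\le1/d$, $(rt)^2\le6/d$, Taylor expansion gives, uniformly in $r$,
$$
\log f_r(t)=-d\log2-\frac{d-1}2\log(d-1)+\log t-\frac{dt^2}2\Bigl(1+\frac{r^2}4\Bigr)+O(1/d).
$$
This range contains $t_r$, by Lemma 10. It also contains the maximizer of the displayed approximation, for which $t^2=1/(d(1+r^2/4))$. Therefore
$$
\log D_d(r)=-\frac d2\log(4d)-\frac12\log\Bigl(1+\frac{r^2}4\Bigr)+O(1/d).
$$
By Lemma 10(3),
$$
V_dB^dD_d(B)\le C_d(B)\le\frac d{d-1}\,V_dB^dD_d(B).
$$
Stirling's formula gives $\log V_d=\frac d2\log(2\pi e/d)-\frac12\log(\pi d)+O(1/d)$. Substitution in Theorem 3 proves (3).

For fixed $d$, the change of variable $u=rt$ shows that $rD_d(r)$ increases to $\gamma_d(d-1)^{-(d-1)/2}$ as $r\to\infty$. Hence
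$$
C_d(B)\sim dV_d\,\gamma_d\,(d-1)^{-(d+1)/2}B^{d-1},
$$
which gives the second formula. ∎
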